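\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\newtheorem*{convention}{Convention}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fixa}{Fix}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\ind}{ind}

\newcommand{\Nat}{\mathbf{N}}
\newcommand{\Int}{\mathbf{Z}}
\newcommand{\Tree}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\newcommand{\umf}[1]{\mathrm{UMF}\left(#1\right)}

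\begin{document}

\title[Amenability and rigidity for scattered spaces]{Compact-open amenability and rigidity\\ of groups of homeomorphisms\\ of scattered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homeomorphism group of every locally compact scattered space is amenable for the compact-open topology. This strengthens a theorem of Gheysens about the topology of pointwise convergence, which we also extend from zero-dimensional to totally separated spaces. We then classify the homeomorphism groups of all ordinal spaces, compact or not, as abstract groups and determine their automorphisms. This answers three questions of Gheysens.
\end{abstract}

\maketitle

\tableofcontents

Let $X$ be a \emph{scattered} space, that is, a space in which every nonempty subspace has an isolated point. Gheysens proved in \cite{Gheysens} that, if $X$ is zero-dimensional (for instance, locally compact), then $\Homeo(X)$ is amenable for the topology of pointwise convergence. He also showed that this group is Roelcke-precompact and computed its universal minimal flow. All three results come from the fact that $\Homeo(X)$ is dense in a product of symmetric groups.

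Pointwise convergence retains little of the topology of $X$: in general, it does not even make the action of $\Homeo(X)$ on $X$ continuous \cite{Gheysens_omega}. On a locally compact space, the usual choice is the finer compact-open topology. For that topology, outside trivial cases, some open subgroup maps continuously onto $\Int$, and the comparison with symmetric groups is lost. We show that amenability persists nonetheless: \emph{the homeomorphism group of any locally compact scattered space is amenable for the compact-open topology} (Corollary~\ref{cor:loccomp}). In particular, the automorphism group of any superatomic Boolean algebra is amenable.

Our main result, Theorem~\ref{th:main}, contains both this statement and the theorem of Gheysens. It applies to every scattered space whose points are separated by clopen sets, and gives amenability for the topology defined by the stabilisers of points \emph{and of compact open sets}. The proof has three steps.
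\begin{enumerate}
\item Compact scattered sets obey a \emph{cancellation law} for equidecomposability.
\item Because of this law, the only obstruction to approximating a homeomorphism by compactly supported ones is an \emph{index}, which takes its values in an abelian group.
\item A transfinite induction then builds the group out of finite and abelian groups, by extensions, directed unions and closures.
\end{enumerate}

These steps are carried out in Section~\ref{sec:full} for arbitrary \emph{full} groups of homeomorphisms. In Section~\ref{sec:examples}, we deduce the main theorem and mark its limits. On a locally compact space, Roelcke-precompactness and the description of the universal minimal flow break down as soon as the compact-open topology differs from the pointwise one. Moreover, our separation hypothesis cannot be replaced by complete regularity.

Section~\ref{sec:classif} is independent of the two preceding ones. Gheysens classified the homeomorphism groups of \emph{compact} ordinals as \emph{topological} groups and left three questions about the noncompact case. We classify the homeomorphism groups of \emph{all} ordinals as \emph{abstract} groups: an infinite ordinal space is determined by its group, except that $\omega^\alpha$ and $\omega^\alpha+1$ have the same one (Theorem~\ref{th:classif}).

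\begin{remark}
Here is the closest work we know of. The universal minimal flow of $\Homeo(\omega_1)$ for pointwise convergence was also found by Basso and Zucker \cite{BZ}. For the compact-open topology, the algebraic structure and the coarse geometry of the homeomorphism groups of compact ordinals are studied in \cite{BCMVVV, BDHL, DHL}. Amenability for that topology was investigated by Long \cite{Long} for metrisable Stone spaces, in the guise of mapping class groups of trees. To our knowledge, the case of \emph{countable} compact spaces in Corollary~\ref{cor:loccomp} is due to him, and we claim no novelty for it. These spaces are exactly the metrisable compact scattered spaces, and all of them are homeomorphic to ordinals. Our argument uses neither countability nor any classification of the spaces. The origins of the individual tools are indicated where they appear.
\end{remark}

\begin{convention}
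All spaces are Hausdorff. Subgroups carry the induced topology, and $\Sym(I)$ carries the topology for which the fixators of finite subsets of $I$ form a basis of identity neighbourhoods. The \emph{stabiliser} of a set $A$ is meant setwise and its \emph{fixator} $\Fixa(A)$ pointwise.
\end{convention}

\section{Backgrounds}\label{sec:backgrounds}

\subsection{On scattered spaces}

We write $X'$ for the set of non-isolated points of $X$ and $X^{(\alpha)}$ for the iterated Cantor--Bendixson derivatives. Their intersection is the \emph{perfect kernel} of $X$, whose complement is scattered. The points of $X^{(\alpha)} \setminus X^{(\alpha+1)}$ have \emph{rank} $\alpha$. In a scattered space, the isolated points are dense.

A space is \emph{totally separated} if any two distinct points are separated by a clopen set. Zero-dimensional spaces are totally separated, and a scattered space is zero-dimensional if it is locally compact or metrisable (see the proof of \cite[Cor.~23]{Gheysens}). A \emph{Stone space} is a compact zero-dimensional space. For $X$ locally compact, $X^+ = X \cup \{\infty\}$ denotes the one-point compactification, the point $\infty$ being isolated if $X$ is compact. If $X$ is scattered, then $X^+$ is a scattered Stone space.

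Let $E$ be a nonempty compact scattered space. By compactness, there is a greatest $\alpha$ such that $E^{(\alpha)} \neq \emptyset$, and $E^{(\alpha)}$ is finite. We call its elements the \emph{top points} of $E$ and define the \emph{size} of $E$ as the ordinal
\begin{equation*}
\sigma(E) = \omega \cdot \alpha + |E^{(\alpha)}|.
\end{equation*}
We also set $\sigma(\emptyset) = 0$. If $V$ is open in $E$, then $V^{(\beta)} = V \cap E^{(\beta)}$ for all $\beta$. Hence \emph{a clopen subset of $E$ that misses a top point has strictly smaller size than $E$}. Both our inductions rest on this observation.

\subsection{On topologies for homeomorphism groups}

If $K$ is a Stone space, a basic identity neighbourhood for the compact-open topology on $\Homeo(K)$ consists of the homeomorphisms that stabilise each piece of a given finite clopen partition.

If $X$ is locally compact, we identify $\Homeo(X)$ with the stabiliser of $\infty$ in $\Homeo(X^+)$ and call \emph{compact-open topology} the induced topology. This is the $g$-topology of Arens \cite{Arens}, for which both a net and the net of its inverses are required to converge uniformly on compact sets. For $X$ zero-dimensional, the stabilisers of compact open sets form a subbasis of identity neighbourhoods.

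If $X$ is scattered, the topology of pointwise convergence is a group topology, and the stabilisers of points form a subbasis of identity neighbourhoods \cite[Prop.~1 and Cor.~2]{Gheysens_omega}. We shall combine the two families.

\begin{definition}
The \emph{mixed topology} on $\Homeo(X)$ is the group topology for which the stabilisers of points and the stabilisers of compact open subsets of $X$ form a subbasis of identity neighbourhoods.
\end{definition}

This does define a group topology, as this family of subgroups is invariant under conjugation. It is finer than the topology of pointwise convergence.

\begin{lemma}\label{lem:mixed}
If $X$ is locally compact and scattered, then the mixed topology is the compact-open topology.
\end{lemma}

\begin{proof}
A point $x$ of rank $\alpha$ has a compact open neighbourhood $U$ with $U \cap X^{(\alpha)} = \{x\}$. The stabiliser of $U$ then fixes $x$.
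\end{proof}

\subsection{On amenability and flows}\label{sec:amen}

A topological group $G$ is \emph{amenable} if each of its jointly continuous affine actions on a nonempty compact convex subset of a locally convex space has a fixed point. The finer the topology, the stronger this property. We use the following standard facts; see \cite[\S~4]{Rickert} and, for the last two, \cite[Prop.~6, Prop.~8 and proof of Th.~14]{Gheysens}.
\begin{enumerate}
\item[(A1)] Finite groups, abelian groups and quotients of amenable groups are amenable.
\item[(A2)] If $N$ is an amenable normal subgroup of $G$ and $G/\overline{N}$ is amenable, then so is $G$.
\item[(A3)] A directed union of amenable subgroups is amenable.
\item[(A4)] A dense subgroup of $G$ is amenable if and only if $G$ is.
\item[(A5)] The groups $\Sym(I)$ are amenable, and so is any product of amenable groups.
\end{enumerate}

The group $G$ is \emph{Roelcke-precompact} if every identity neighbourhood $U$ satisfies $G = UFU$ for some finite set $F$. A \emph{flow} is a continuous action on a nonempty compact space. The \emph{universal minimal flow} $\umf{G}$ is the minimal flow that admits an equivariant continuous map to every flow. We write $\LO(I)$ for the compact space of linear orders on $I$. The following is what the proofs of Theorems~14 and~15 of \cite{Gheysens} establish.

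\begin{proposition}[Gheysens]\label{prop:prodsym}
Any dense subgroup of a product $\prod_i \Sym(X_i)$ is Roelcke-precompact and has $\prod_i \LO(X_i)$ as its universal minimal flow.
\end{proposition}

\section{Full groups of homeomorphisms}\label{sec:full}

Throughout this section, $K$ is a Stone space and $G$ is a subgroup of $\Homeo(K)$, endowed with the compact-open topology.

\subsection{Equidecomposability and cancellation}

To have room for disjoint unions, we work in $K \times \Nat$ and identify $K$ with $K \times \{0\}$.

\begin{definition}
A \emph{$G$-map} is a homeomorphism between two compact open subsets of $K \times \Nat$ which is locally of the form $(x, n) \mapsto (gx, m)$, with $g \in G$ and $m, n \in \Nat$. We write $A \sim B$ if there is a $G$-map from $A$ onto $B$. The group $G$ is \emph{full} if it contains every $G$-map from $K$ onto $K$.
\end{definition}

For example, the group of all homeomorphisms that stabilise each member of an arbitrary family of subsets of $K$ is full. So is the fixator of any subset in a full group.

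Inverses, composites, restrictions to clopen sets and finite disjoint unions of $G$-maps are $G$-maps. In particular, let $u\colon V \to V_1$ be a $G$-map between two disjoint subsets of a compact open set $D$. The involution of $D$ that equals $u$ on $V$, $u^{-1}$ on $V_1$ and the identity elsewhere is a $G$-map, which we call the \emph{swap of $D$ along $u$}.

Let us call two points of $K \times \Nat$ \emph{conjugate} if their first coordinates are in the same $G$-orbit.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $A$, $B$ and $E$ be compact open subsets of $K \times \Nat$, with $E$ disjoint from $A \cup B$. Assume that $E$ is scattered and that each point of $E$ is conjugate to a point of $A$. If $A \cup E \sim B \cup E$, then $A \sim B$.
\end{lemma}

\begin{proof}
We argue by induction on $\sigma(E)$, the case $E = \emptyset$ being trivial. Let $h\colon A \cup E \to B \cup E$ be a $G$-map and let $e$ be a top point of $E$.

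We may assume that $h(e) \neq e$. Indeed, suppose that $h(e) = e$ and pick $a \in A$ conjugate to $e$. There is a $G$-map from a clopen neighbourhood of $e$ in $E$ onto a subset of $A$ that sends $e$ to $a$. If $s$ is the swap of $A \cup E$ along this map, then $hs(e) = h(a) \neq e$, and we replace $h$ by $hs$.

Choose now a clopen neighbourhood $V$ of $e$ in $E$ with $h(V) \cap V = \emptyset$. Both $V$ and $h(V)$ lie in $B \cup E$; let $t$ be the swap of $B \cup E$ along $h|_V$. The $G$-map $th\colon A \cup E \to B \cup E$ is the identity on $V$. It therefore restricts to a $G$-map from $A \cup (E \setminus V)$ onto $B \cup (E \setminus V)$. As $\sigma(E \setminus V) < \sigma(E)$, the induction hypothesis gives $A \sim B$.
\end{proof}

\begin{remark}
The hypothesis on conjugates cannot be dropped, since adding an isolated point to a convergent sequence does not change it. In the language of monoids, this kind of cancellation is called \emph{strong separativity}. Its behaviour under extensions is studied in \cite{AGOP}, and Lemma~\ref{lem:cancel} is a transfinite relative of those results.
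\end{remark}

\subsection{The index}

Assume now that $G$ fixes pointwise a closed subset $Z$ of $K$, and put $Y = K \setminus Z$. For a clopen set $U$, let $G_U$ be the group of those $g \in G$ that are the identity outside $U$. Let $G_c(Y)$ be the group of those $g \in G$ that are the identity on a neighbourhood of $Z$. It is normal in $G$, and it is the directed union of the groups $G_U$ for $U$ compact and open in $Y$.

Fix a clopen subset $W$ of $K$ and consider the open invariant set
\begin{equation*}
Y_W = \bigcup_{g \in G} g(W \cap Y) \subseteq Y.
\end{equation*}
The $\sim$-classes of compact open subsets of $Y_W \times \Nat$ form a commutative monoid under disjoint union. (Two compact sets can always be made disjoint by shifting the second coordinate.) Let $\Gamma_W$ be the Grothendieck group of this monoid and write $[A]$ for the image of $A$ in $\Gamma_W$. Thus $[A] = [B]$ if and only if $A \cup E \sim B \cup E$ for some compact open set $E \subseteq Y_W \times \Nat$ disjoint from $A \cup B$.

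Every translate of $W$ by an element of $G$ is the union of $W \cap Z$ and a subset of $Y_W$. The difference of two translates $W_1$ and $W_2$ is therefore a compact open subset of $Y_W$, and we can set
\begin{equation*}
d(W_1, W_2) = [W_1 \setminus W_2] - [W_2 \setminus W_1] \in \Gamma_W.
\end{equation*}

\begin{definition}
The \emph{index} of $g \in G$ at $W$ is $\ind_W(g) = d(gW, W)$.
\end{definition}

This is a variant of the index map of topological full groups (see \cite{Matui}) and of the flux homomorphisms used for ordinals in \cite{BCMVVV}. It matters here that the group $\Gamma_W$ is built on $Y_W$ and not on the whole of $Y$, as this is what will allow us to cancel.

\begin{lemma}\label{lem:morphism}
The map $\ind_W\colon G \to \Gamma_W$ is a group morphism.
\end{lemma}

\begin{proof}
Let $W_1$, $W_2$, $W_3$ be translates of $W$ and let $W_0$ be their intersection. Then $d(W_i, W_j) = [W_i \setminus W_0] - [W_j \setminus W_0]$, whence $d(W_1, W_3) = d(W_1, W_2) + d(W_2, W_3)$. Moreover, $d(gW_1, gW_2) = d(W_1, W_2)$ for $g \in G$. Therefore
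\begin{equation*}
\ind_W(gh) = d(ghW, gW) + d(gW, W) = \ind_W(h) + \ind_W(g). \qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:commutators}
Assume that $G$ is full and that $Y$ is scattered. If $\ind_W(g) = 0$ for all clopen sets $W$, then $g$ lies in the closure of $G_c(Y)$. In particular, this closure contains all commutators of $G$.
\end{proposition}

\begin{proof}
Let $W$ be clopen. We first construct a $G$-map $f_W\colon W \to gW$ which is the identity on a neighbourhood of $W \cap Z$.

Since $\ind_W(g) = 0$, there is a compact open subset $E$ of $Y_W \times \Nat$, which we may take disjoint from $K \times \{0\}$, such that
\begin{equation}\label{eq:stable}
(W \setminus gW) \cup E \sim (gW \setminus W) \cup E.
\end{equation}
The set $E$ is scattered because $Y$ is. When $C$ ranges over the compact open subsets of $W \cap Y$, the sets $\bigcup_{h \in G} hC$ form a directed open cover of $Y_W$. One of them therefore contains the projection of $E$; fix such a $C$. Put
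\begin{equation*}
D = C \cap gW, \qquad A = (W \setminus gW) \cup D, \qquad B = (gW \setminus W) \cup D.
\end{equation*}
Extending the $G$-map given by \eqref{eq:stable} by the identity on $D$, we get $A \cup E \sim B \cup E$. As $A$ contains $C$, each point of $E$ is conjugate to a point of $A$. Lemma~\ref{lem:cancel} now provides a $G$-map from $A$ onto $B$. We extend it by the identity on $(W \cap gW) \setminus D$, a clopen set containing $W \cap Z$, and obtain $f_W$.

Let now $K = W_1 \sqcup \dots \sqcup W_r$ be any clopen partition. The maps $f_{W_i}$ assemble into a $G$-map $f$ from $K$ onto $K$, which is the identity near $Z$. By fullness, $f \in G_c(Y)$. Since $g^{-1} f$ stabilises each $W_i$ and the partition was arbitrary, $g$ is in the closure of $G_c(Y)$.

The last assertion follows from Lemma~\ref{lem:morphism}, the groups $\Gamma_W$ being abelian.
\end{proof}

\subsection{Amenability}

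We can now run the induction.

\begin{theorem}\label{th:full}
Let $K$ be a Stone space and $Y$ a scattered open subset of $K$. Let $G$ be a full group of homeomorphisms of $K$ that fixes $K \setminus Y$ pointwise. Then $G$ is amenable for the compact-open topology. More generally, so is any group $H$ such that $G_c(Y) \leq H \leq G$.
\end{theorem}

\begin{proof}
We first show, by induction on $\sigma(U)$, that $G_U$ is amenable for each compact open subset $U$ of $Y$. This is clear if $U$ is empty. Otherwise, let $T$ be the finite set of top points of $U$. It is invariant under $G_U$, so its fixator $P$ in $G_U$ is a normal subgroup of finite index.

The group $P$ is full and fixes pointwise the complement of the scattered open set $U \setminus T$. Its normal subgroup $N = P_c(U \setminus T)$ is the directed union of the groups $G_V$, for $V$ compact and open in $U \setminus T$. Each such $V$ satisfies $\sigma(V) < \sigma(U)$, so $N$ is amenable by the induction hypothesis and (A3). By Proposition~\ref{prop:commutators}, applied to $P$ and $U \setminus T$, the quotient of $P$ by the closure of $N$ is abelian. By (A1) and (A2), $P$ is amenable, and then so is $G_U$. This completes the induction.

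By (A3), $G_c(Y)$ is amenable. It is normal in $H$ and, by Proposition~\ref{prop:commutators} again, its closure in $H$ contains all commutators of $H$. We conclude by (A1) and (A2).
\end{proof}

The theorem also gives information on spaces that are not scattered.

\begin{corollary}\label{cor:kernel}
Let $K$ be any Stone space and $Z$ its perfect kernel. For the compact-open topology, the closed normal subgroup $\Fixa(Z)$ of $\Homeo(K)$ is amenable. Consequently, $\Homeo(K)$ is amenable if and only if $\Homeo(K)/\Fixa(Z)$ is.
\end{corollary}

\begin{proof}
The group $\Fixa(Z)$ is full and $K \setminus Z$ is scattered. The second assertion follows from (A1) and (A2).
\end{proof}

\section{Examples and counterexamples of amenable groups}\label{sec:examples}

\subsection{Totally separated spaces}

To deal with the points that have no compact neighbourhood, we borrow the swapping argument of \cite[Th.~20]{Gheysens}. If it is applied to orbits rather than to similarity classes, it only needs total separation.

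\begin{lemma}\label{lem:swap}
Let $X$ be a totally separated space and let $x \neq y$ be two points in the same orbit of $\Homeo(X)$. For any compact set $C$ containing neither of them, some homeomorphism exchanges $x$ and $y$ and fixes $C$ pointwise.
\end{lemma}

\begin{proof}
By total separation and compactness, $x$ and $y$ have disjoint clopen neighbourhoods $U_x$ and $U_y$ that miss $C$. Let $g$ be a homeomorphism with $g(x) = y$ and put $V = U_x \cap g^{-1} U_y$. The sets $V$ and $gV$ are clopen, disjoint and miss $C$. Take the map equal to $g$ on $V$, to $g^{-1}$ on $gV$ and to the identity elsewhere.
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a totally separated scattered space.
\begin{enumerate}
\item\label{it:mixed} The group $\Homeo(X)$ is amenable for the mixed topology, hence for any coarser group topology.
\item\label{it:pointwise} For the topology of pointwise convergence, it is moreover Roelcke-precompact and its universal minimal flow is $\prod_i \LO(X_i)$, where the sets $X_i$ are its orbits in $X$.
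\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{it:mixed} Let $L$ be the union of all compact open subsets of $X$. It is an invariant open subspace, locally compact and scattered, and it has the same compact open subsets as $X$. Let $H$ be the image of the restriction map $\Homeo(X) \to \Homeo(L)$, endowed with the compact-open topology.

Compact open subsets of $L$ are clopen in $X$. Hence a homeomorphism of $L$ which is the identity outside such a set extends to $X$, that is, belongs to $H$. We apply Theorem~\ref{th:full} with $K = L^+$, with $Y = L$ and with the stabiliser of $\infty$ as full group. It shows that $H$ is amenable.

Let $S$ be the product of the groups $\Sym(X_i)$ over the orbits $X_i$ contained in $X \setminus L$. By Lemma~\ref{lem:mixed}, applied to $L$, the natural injective morphism
\begin{equation*}
\Homeo(X) \longrightarrow H \times S
\end{equation*}
is a topological embedding for the mixed topology. Let $M$ be the closure of its image. By (A4) and (A5), it suffices to prove that $M = H \times S$.

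Let $x \neq y$ be two points in the same orbit outside $L$. In Lemma~\ref{lem:swap}, we can take for $C$ the union of any compact open set and any finite subset of $X \setminus \{x, y\}$. Hence $M$ contains the pair formed by the identity of $H$ and the transposition $(x\ y)$. These transpositions generate a dense subgroup of $S$, so $M$ contains $\{1\} \times S$. As $M$ projects onto $H$, it is the whole product.

\eqref{it:pointwise} Lemma~\ref{lem:swap}, with $C$ finite, shows in the same way that $\Homeo(X)$ is dense in the product of the groups $\Sym(X_i)$ over all orbits. Proposition~\ref{prop:prodsym} applies.
\end{proof}

\begin{remark}
For a zero-dimensional space, the orbits are the similarity classes \cite[Th.~20]{Gheysens}, so Theorem~\ref{th:main} contains Corollary~23 of \cite{Gheysens} and its zero-dimensional version. Our class of spaces is strictly larger. Indeed, the construction of \cite[Prop.~25]{Gheysens}, applied to the Cantor set $Z$, gives a scattered topology on $Z \times [0, \omega]$ which is not zero-dimensional. It refines the product topology, hence is totally separated.
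\end{remark}

\begin{corollary}\label{cor:loccomp}
Let $X$ be a locally compact scattered space. Then $\Homeo(X)$ is amenable for the compact-open topology. So is the subgroup that stabilises each member of any given family of subsets of $X$.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{th:main} together with Lemma~\ref{lem:mixed}. The subgroups in the second one are full in $\Homeo(X^+)$, so Theorem~\ref{th:full} applies.
\end{proof}

The Stone space of a Boolean algebra is scattered exactly when the algebra is superatomic, and the compact-open topology corresponds to pointwise convergence on the discrete algebra. Hence:

\begin{corollary}
The automorphism group of a superatomic Boolean algebra $B$, of any cardinality, is amenable as a subgroup of $\Sym(B)$. \qed
\end{corollary}

\subsection{Roelcke-precompactness and minimal flows}

Part~\eqref{it:pointwise} of Theorem~\ref{th:main} never extends to the compact-open topology, unless there is nothing to extend.

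\begin{proposition}\label{prop:sharp}
Let $X$ be a locally compact scattered space and let $G = \Homeo(X)$, with the compact-open topology. If $X^+$ has at most one non-isolated point, then this topology is that of pointwise convergence. In all other cases:
\begin{enumerate}
\item $G$ is not Roelcke-precompact and has an open subgroup that maps continuously onto $\Int$;
\item $\umf{G}$ is not metrisable;
\item the action of $G$ on $\umf{G}$ is not continuous for pointwise convergence, so that $\umf{G}$ is not the flow $\prod_i \LO(X_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, each compact open subset of $X$ is finite or cofinite, so the two topologies agree.

Otherwise, the derived space of $X^+$ has at least two isolated points $x$ and $y$, with $x \neq \infty$, say. Choose disjoint clopen subsets $U \subseteq X$ and $V$ of $X^+$ whose only non-isolated points are $x$ and $y$, respectively. Let $(a_n)_{n \in \Int}$ be distinct isolated points of $X$, with $a_n \in U$ for $n \geq 0$ and $a_n \in V$ for $n < 0$. Then $a_n$ tends to $x$ as $n \to +\infty$ and to $y$ as $n \to -\infty$. Hence the map $s$ that sends each $a_n$ to $a_{n-1}$ and fixes all other points belongs to $G$. We call any such $s$ a \emph{shift}. There are shifts fixing any prescribed finite set.

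Let $\Omega$ be the set of translates of $U$. Each of them has a single non-isolated point. If $U_1, U_2 \in \Omega$ have the same one, then they differ by a finite set, and we put $\delta(U_1, U_2) = |U_1 \setminus U_2| - |U_2 \setminus U_1|$. As in Lemma~\ref{lem:morphism}, $\delta$ is $G$-invariant and $\delta(U_1, U_3) = \delta(U_1, U_2) + \delta(U_2, U_3)$. For any shift $s$, we have $\delta(sU, U) = 1$.

(1) The map $g \mapsto \delta(gU, U)$ is a continuous morphism from the stabiliser of $x$ onto $\Int$. The cardinality of $gU \setminus U$ depends only on the double coset of $g$ modulo the stabiliser of $U$, and it equals $n$ for $g = s^n$, $n \geq 0$. This open subgroup has thus infinitely many double cosets.

(2) and (3) Let $T$ be a minimal homeomorphism of a nonempty compact space $Q$. As the elements of $\Omega$ have open stabilisers, $G$ acts continuously on $Q^\Omega$ by $(gf)(U_1) = f(g^{-1} U_1)$. Consider the set of all $f \in Q^\Omega$ such that
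\begin{equation*}
f(U_1) = T^{\delta(U_1, U_2)} f(U_2)
\end{equation*}
whenever $U_1$ and $U_2$ have the same non-isolated point. It is closed and invariant, and it is nonempty by the additivity of $\delta$. Map $\umf{G}$ equivariantly into it and evaluate at $U$. We obtain a continuous map $p\colon \umf{G} \to Q$ such that $p(s^{-1} m) = T p(m)$ for all $m \in \umf{G}$ and all shifts $s$. By minimality of $T$, the map $p$ is onto.

Taking for $Q$ the Bohr compactification of $\Int$, which is not metrisable, gives (2). Taking $Q = \Int/2\Int$ gives (3), because the identity is a pointwise limit of shifts.
\end{proof}

\subsection{An exotic construction}

The counterexamples to amenability in \cite[\S~4.2]{Gheysens} are not regular, which leaves open the possibility that Theorem~\ref{th:main} holds for all completely regular scattered spaces. It does not.

Recall that the Mr\'owka space $\Psi$ of an infinite maximal almost disjoint family of subsets of $\Nat$ is locally compact and pseudocompact, and satisfies $\Psi^{(2)} = \emptyset$. Terasawa proved that every nonempty compact metric space without isolated points is homeomorphic to the Stone--\v{C}ech remainder $\beta\Psi \setminus \Psi$ of such a space \cite{Terasawa}.

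\begin{proposition}\label{prop:exotic}
There is a completely regular scattered space $X$, with $X^{(3)} = \emptyset$, whose homeomorphism group is neither amenable nor Roelcke-precompact, even for the topology of pointwise convergence.
\end{proposition}

\begin{proof}
Choose $\Psi$ with remainder $[0,1]$. Let $\Tree$ be the oriented Cayley tree of the free group $F_2$ and let $V$ be its vertex set. For each edge $e$, take a copy $B_e = \Psi_e \cup [0,1]_e$ of $\beta\Psi$. Glue these copies by identifying the points $0$ and $1$ of $[0,1]_e$ with the origin and the end of $e$. As $\Tree$ is locally finite, this yields a locally compact space $\widetilde{X}$, with a quotient map $q\colon \bigsqcup_e B_e \to \widetilde{X}$. Let
\begin{equation*}
\Sigma = \bigsqcup_e \Psi_e \qquad \text{and} \qquad X = \Sigma \cup V \subseteq \widetilde{X}.
\end{equation*}
The space $X$ is completely regular. Since $\Sigma$ is open and $V$ is discrete, we have $X^{(2)} \subseteq V$ and $X^{(3)} = \emptyset$.

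As $X$ is dense in $\widetilde{X}$, a compact neighbourhood of a point in $X$ is also a neighbourhood of that point in $\widetilde{X}$. Hence $V$ is exactly the set of points with no compact neighbourhood in $X$. Any $h \in \Homeo(X)$ therefore preserves $V$ and $\Sigma$.

Each set $h(\Psi_e)$ is pseudocompact, so it meets only finitely many summands of $\Sigma$. Thus $h|_\Sigma$ extends to a continuous self-map $\bar{h}$ of $\bigsqcup_e B_e$. The same holds for $h^{-1}$, so $\bar{h}$ is a homeomorphism. It permutes the connected components $[0,1]_e$ of the complement of $\Sigma$. If $t$ is an endpoint of $[0,1]_e$, then approximating $t$ by a net in $\Psi_e$ shows that $h(q(t)) = q(\bar{h}(t))$. Hence $h$ sends the two vertices of an edge to the two vertices of an edge.

We have obtained a morphism $\Homeo(X) \to \Aut(\Tree)$, which is continuous for pointwise convergence. Its image contains $F_2$, since the construction is equivariant. So $\Homeo(X)$ acts continuously on the boundary of $\Tree$ without invariant probability measure, and is not amenable. For $v \in V$, the distance from $v$ to $h(v)$ is an unbounded function of $h$, constant on the double cosets of the stabiliser of $v$. So $\Homeo(X)$ is not Roelcke-precompact.
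\end{proof}

\section{Rigidity and the classification of homeomorphism groups of ordinal spaces}\label{sec:classif}

In this section, isomorphisms of groups are not assumed to be continuous.

\subsection{Reconstruction from convergent sequences}

Let $K$ be a compact scattered space and $I$ its set of isolated points. As $I$ is dense, we may regard $\Homeo(K)$ as a subgroup of $\Sym(I)$. We call a countably infinite subset of $I$ \emph{convergent} if it has exactly one accumulation point in $K$. A set $A \subseteq I$ \emph{splits} a set $S$ if $S \cap A$ and $S \setminus A$ are both infinite.

\begin{definition}
The space $K$ is \emph{sequentially determined} if every set $A \subseteq I$ whose closure meets the closure of $I \setminus A$ splits some convergent set.
\end{definition}

Fr\'echet--Urysohn compact scattered spaces are clearly sequentially determined. \emph{So are all compact ordinal spaces.} Indeed, a point $x$ in both closures is a limit ordinal below which $A$ and $I \setminus A$ are both cofinal. We can thus choose an increasing sequence below $x$ whose terms lie alternately in $A$ and in $I \setminus A$. It converges to its supremum, which need not be $x$.

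\begin{lemma}\label{lem:convergent}
Let $\Fixa(K') \leq G \leq \Homeo(K)$. A countably infinite set $S \subseteq I$ is convergent if and only if $G$ contains every permutation of $I$ supported in $S$.
\end{lemma}

\begin{proof}
Suppose that $x$ is the only accumulation point of $S$. A permutation of $K$ supported in $S$ is continuous on each of the closed sets $S \cup \{x\}$ and $K \setminus S$. It is therefore a homeomorphism, and it fixes $K'$.

Suppose now that $S$ is not convergent. By compactness, it has at least two accumulation points. Since $K$ is scattered, some clopen set $U$ contains exactly one of them. Then $S \cap U$ is convergent and $S \setminus U$ is infinite. Some permutation of $S$ sends $S \cap U$ onto a set having infinitely many points both inside and outside $U$. That set is not convergent, so this permutation does not come from a homeomorphism.
\end{proof}

We shall use three classical facts about the group $\Alt(I)$ of finitely supported even permutations of an infinite set $I$. It is simple, its centraliser in $\Sym(I)$ is trivial, and each of its automorphisms is the conjugation by an element of $\Sym(I)$ \cite[\S\S~8.1 and 8.2]{DM}.

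\begin{theorem}\label{th:reconstruction}
For $j = 1, 2$, let $K_j$ be an infinite, sequentially determined, compact scattered space and let $\Fixa(K_j') \leq G_j \leq \Homeo(K_j)$. Then any isomorphism $\phi\colon G_1 \to G_2$ is the conjugation by a unique homeomorphism from $K_1$ onto $K_2$.
\end{theorem}

\begin{proof}
The set $I_j$ of isolated points of $K_j$ is infinite, and $\Alt(I_j)$ is a normal subgroup of $G_j$. A nontrivial normal subgroup of $G_j$ cannot centralise $\Alt(I_j)$, hence meets it nontrivially, hence contains it. So $\Alt(I_j)$ is the smallest nontrivial normal subgroup of $G_j$, and $\phi$ maps $\Alt(I_1)$ onto $\Alt(I_2)$.

In particular, $I_1$ and $I_2$ have the same cardinality, and there is a bijection $f\colon I_1 \to I_2$ such that $\phi(a) = faf^{-1}$ for all $a \in \Alt(I_1)$. For any $g \in G_1$, the permutations $\phi(g)$ and $fgf^{-1}$ of $I_2$ act in the same way by conjugation on $\Alt(I_2)$, so they are equal. Thus $G_2 = f G_1 f^{-1}$. By Lemma~\ref{lem:convergent}, both $f$ and $f^{-1}$ preserve convergent sets.

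A set $A \subseteq I_j$ is the trace of a clopen subset of $K_j$ if and only if $A$ and $I_j \setminus A$ have disjoint closures. As $K_j$ is sequentially determined, this happens if and only if $A$ splits no convergent set. Clopen sets are determined by their traces, so $f$ induces an isomorphism between the Boolean algebras of clopen subsets of $K_1$ and $K_2$. By Stone duality, this isomorphism comes from a homeomorphism $F\colon K_1 \to K_2$. Looking at singletons, we see that $F$ extends $f$. By density, $\phi(g) = FgF^{-1}$ for all $g \in G_1$.

Uniqueness follows from the triviality of the centraliser of $\Alt(I_1)$.
\end{proof}

\begin{remark}
Starting a reconstruction from the action on the atoms is a classical method. McKenzie used it to show that a countably infinite atomic Boolean algebra is determined, among such algebras, by its automorphism group \cite{McKenzie}. This covers the classification of the groups $\Homeo(K)$ for $K$ compact and countable. See \cite{Rubin} for the general theory of reconstruction.
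\end{remark}

\begin{remark}\label{rem:glued}
Theorem~\ref{th:reconstruction} fails for general compact scattered spaces. The Stone--\v{C}ech compactification of $\omega_1 \times \{0, 1\}$ is $[0, \omega_1] \times \{0,1\}$, which has two top points, whereas its one-point compactification has only one. In both, $\omega_1 \times \{0,1\}$ is the set of points of countable rank. So both have the same homeomorphism group as $\omega_1 \times \{0,1\}$.
\end{remark}

\subsection{Ordinal spaces}

We need the following facts from \cite[Rem.~11, Th.~20 and Th.~27]{Gheysens}. An infinite compact ordinal is homeomorphic to $[0, \omega^\alpha \cdot k]$ for some ordinal $\alpha \geq 1$ and some integer $k \geq 1$. This space has $k$ top points and infinitely many points of each rank $\beta < \alpha$. Any rank-preserving bijection between two of its finite subsets extends to a homeomorphism.

\begin{theorem}\label{th:classif}
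Let $\gamma$ and $\gamma'$ be infinite ordinals.
\begin{enumerate}
\item The abstract groups $\Homeo(\gamma)$ and $\Homeo(\gamma')$ are isomorphic if and only if either $\gamma$ and $\gamma'$ are homeomorphic or, for some $\alpha \geq 1$, one of them is homeomorphic to $\omega^\alpha$ and the other to $\omega^\alpha + 1$.
\item Any isomorphism between these groups is a homeomorphism, both for the pointwise and for the compact-open topologies.
\item Every automorphism of $\Homeo(\gamma)$ is inner, unless $\gamma$ is homeomorphic to $\omega^\alpha \cdot 2$ for some $\alpha \geq 1$. In that case, the outer automorphism group has order two.
\end{enumerate}
\end{theorem}

(The finite ordinals $n$ are those whose group is finite. Its order $n!$ distinguishes them, apart from $0$ and $1$.)

\begin{proof}
Put $\bar\gamma = \gamma$ if $\gamma$ is a successor and $\bar\gamma = \gamma + 1$ otherwise. In the second case, $\bar\gamma$ is the one-point compactification of $\gamma$. Thus $\Homeo(\gamma)$ is either $\Homeo(\bar\gamma)$ or the stabiliser of a non-isolated point in that group, and in both cases it contains the fixator of the derived space. By Theorem~\ref{th:reconstruction}, any isomorphism from $\Homeo(\gamma)$ onto $\Homeo(\gamma')$ is the conjugation by a homeomorphism $F\colon \bar\gamma \to \bar\gamma'$. Both topologies on $\Homeo(\gamma)$ are induced by the corresponding ones on $\Homeo(\bar\gamma)$, so (2) follows.

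Identify $\bar\gamma$ with $K = [0, \omega^\alpha \cdot k]$, and then $\bar\gamma'$ with $K$ by means of $F$. Each of our two spaces becomes $K$ or $K \setminus \{p\}$ for some $p \in K'$, and their groups become \emph{the same} subgroup of $G = \Homeo(K)$. We therefore have to list the coincidences among $G$ and the stabilisers $G(p)$ of non-isolated points. By the facts recalled above, $G$ fixes $p$ if and only if no other point has the rank of $p$. Likewise, $G(p)$ fixes a point $q \neq p$ if and only if no point outside $\{p, q\}$ has the rank of $q$. Consequently:
\begin{itemize}
\item $G(p) = G$ if and only if $k = 1$ and $p$ is the top point. In this case, $K = \omega^\alpha + 1$ and $K \setminus \{p\} = \omega^\alpha$.
\item For $p \neq q$, we have $G(p) = G(q)$ if and only if $k = 2$ and $p$, $q$ are the two top points. In this case, an element of $G$ exchanges $p$ and $q$, so $K \setminus \{p\}$ and $K \setminus \{q\}$ are both homeomorphic to $\omega^\alpha \cdot 2$.
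\end{itemize}
This proves (1).

By Theorem~\ref{th:reconstruction}, the automorphism group of $\Homeo(\gamma)$ is its normaliser in $G$. This settles (3) for compact $\gamma$. An element $g \in G$ normalises $G(p)$ if and only if $G(gp) = G(p)$. By the second item above, this forces $g \in G(p)$, unless $k = 2$ and $p$ is a top point, that is, unless $K \setminus \{p\}$ is homeomorphic to $\omega^\alpha \cdot 2$. In that case, $G(p)$ has index two in $G$ and its normaliser is $G$.
\end{proof}

In the notation of \cite{Gheysens}, let $G_{\alpha, k}$, $H_{\alpha, k}$ and $I_{\alpha, k, \beta}$ be the homeomorphism groups of $\omega^\alpha \cdot k + 1$, $\omega^\alpha \cdot k$ and $\omega^\alpha \cdot k + \omega^\beta$, where $\alpha \geq 1$, $1 \leq k < \omega$ and $0 < \beta < \alpha$. These spaces represent each infinite ordinal space exactly once up to homeomorphism \cite[Th.~27]{Gheysens}. Questions~31, 32 and~33 of that paper therefore all have a negative answer:

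\begin{corollary}
Apart from the isomorphisms $G_{\alpha, 1} \simeq H_{\alpha, 1}$, the groups $G_{\alpha, k}$, $H_{\alpha, k}$ and $I_{\alpha, k, \beta}$ are pairwise non-isomorphic, even as abstract groups. \qed
\end{corollary}

Beyond ordinals, the isomorphism of Remark~\ref{rem:glued} is not a homeomorphism: the subgroup that does not exchange the two ends of $\omega_1 \times \{0,1\}$ is open on one side and dense on the other. We do not know the answer to the following question.

\begin{question}
Is an infinite compact scattered space determined, among such spaces, by its homeomorphism group endowed with the compact-open topology?
\end{question}

\end{document}
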